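\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\BZ}{{\mathcal B}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Kantorovich duality and uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tolsa's characterization of uniformly rectifiable measures by means of the Wasserstein distance $W_2$. It rests on one inequality, obtained by multiplying a pair of Kantorovich potentials by a bump function. This inequality contains Tolsa's localization theorem for $W_2$. It also reduces the Carleson estimate on a tree of the corona decomposition to Plancherel's theorem.
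\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the two main results of Tolsa \cite{To2}: a description of uniform rectifiability through optimal mass transport, and a localization theorem for the distance $W_2$.

We begin with the definitions. If $\sigma,\tau$ are measures on $\R^d$ with the same finite mass and $1\le p<\infty$, their Wasserstein distance is
$$W_p(\sigma,\tau)=\inf_\pi\Bigl(\int|x-y|^p\,d\pi(x,y)\Bigr)^{1/p},$$
where $\pi$ runs over the transference plans, that is, the measures on $\R^d\times\R^d$ with marginals $\sigma$ and $\tau$.

Fix integers $0<n\le d$. A measure $\mu$ on $\R^d$, with support $E$ not reduced to a point, is $n$-dimensional \emph{AD-regular} if $c_0^{-1}r^n\le\mu(B(x,r))\le c_0r^n$ whenever $x\in E$ and $0<r\le\diam E$. Following David and Semmes \cite{DS1,DS2}, such a measure is called \emph{uniformly rectifiable} if, for some fixed $\theta,N>0$, each of these balls satisfies $\mu(B(x,r)\cap S)\ge\theta r^n$ for some $N$-Lipschitz image $S$ of a ball of radius $r$ in $\R^n$.

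By a \emph{bump function} on a ball $B_0$ we mean a Lipschitz function $\vphi$ with values in $[0,1]$ which vanishes outside $B_0$ and satisfies, almost everywhere in $B_0$,
\begin{equation}\label{eqbump}
c_1^{-1}\dist(x,\partial B_0)^2\le\vphi(x)\le c_1\dist(x,\partial B_0)^2,\qquad
|\nabla\vphi(x)|\le c_1\dist(x,\partial B_0).
\end{equation}
To define Tolsa's coefficients, fix a radial bump function $\vphi$ on $B(0,3)\subset\R^d$ equal to $1$ on $B(0,2)$. For $B=B(x,r)$ with $x\in E$, put $\vphi_B(z)=\vphi((z-x)/r)$ and
$$\alpha_p(x,r)=\frac1{r^{1+n/p}}\,\inf_L W_p\bigl(\vphi_B\mu,\,c_{B,L}\,\vphi_B\HH^n_L\bigr).$$
Here $L$ ranges over the affine $n$-planes meeting $B$, $\HH^n_L$ is Hausdorff measure on $L$, and the constant $c_{B,L}$ makes the two masses equal.

The localization theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{To2}}]\label{teoloc}
Let $\mu,\nu$ be probability measures on $\R^n$ with finite second moments, and let $\vphi$ be a bump function on a ball $B$ of radius at least $c_2^{-1}$. Suppose that $\nu$ charges the interior of $B$, and that on $B$ the measure $\mu$ has a density between $c_3^{-1}$ and $c_3$. Then, with $a=\int\vphi\,d\mu/\int\vphi\,d\nu$,
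$$W_2(\vphi\mu,\,a\vphi\nu)\le c\,W_2(\mu,\nu),$$
where $c$ depends only on $n,c_1,c_2,c_3$.
\end{theorem}

The main theorem is the next one.

\begin{theorem}[{\cite[Theorem 1.2]{To2}}]\label{teorect}
Let $1\le p\le2$. An $n$-dimensional AD-regular measure $\mu$ on $\R^d$ is uniformly rectifiable if and only if there is a constant $c$ such that, for every ball $B$ centered on $\supp\mu$, with radius $t$,
\begin{equation}\label{eqcar}
\int_0^t\!\!\int_B\alpha_p(x,r)^2\,d\mu(x)\,\frac{dr}r\le c\,t^n.
\end{equation}
\end{theorem}

Let us comment on earlier work. The case $p=1$ goes back essentially to \cite{To1}, and the difficulty lies in proving \eqref{eqcar} for $p=2$. In \cite{To2}, transport maps are built scale by scale from Haar expansions and the Knothe--Rosenblatt coupling. They yield Theorem \ref{teoloc}, as well as an estimate on Lipschitz graphs which is passed from cubes to balls by means of translated dyadic grids, an angular projection and Theorem \ref{teoloc}. This estimate is then transferred to $\mu$ through a corona decomposition with regularized stopping cubes. Peyre \cite{Pe} found a much shorter proof of Theorem \ref{teoloc}, with explicit constants and weaker assumptions on $\nabla\vphi$, by comparing $W_2$ with a weighted $\dot H^{-1}$ norm. His argument replaces the localization step, but leaves the rest of the proof of Theorem \ref{teorect} as it was. Tolsa's estimates were later used by D\k{a}browski \cite{Da} for general rectifiable measures.

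Our proof needs none of the constructions just mentioned, apart from the corona decomposition itself. It is based on two observations. The first is that, by duality, one does not have to transport $\vphi_B\mu$ exactly onto a flat measure. It is enough to move $\mu$ cheaply onto a plane so that the resulting density is bounded and equals a constant plus the divergence of a field which is small in $L^2$. Theorem \ref{teoloc} corresponds to the case where this field is zero. The second is that one density $h$ serves for all the balls of a corona tree. If we write $h=\dv u$, the required smallness says that $u$ is close to an affine map. Hence the oscillation of the density and the bending of the Lipschitz graph are both controlled by a single application of Dorronsoro's inequality \cite{Do}, which in $L^2$ is a computation with the Fourier transform.

Several ingredients are borrowed. The use of an $\dot H^{-1}$ bound and a weighted Poincar\'e inequality for localization is due to Peyre \cite{Pe}. Gradient estimates for Kantorovich potentials are familiar from transport--variance inequalities; see \cite{Li} and its references. The distance function of a tree comes from \cite{DS1}, and our density $h$ is a continuous version of the approximating measure in \cite[Section 7]{To2}. No result of \cite{To1,To2,Pe} is used. The only input from the theory of rectifiability is the David--Semmes theorem (Theorem \ref{teods} below), on which \cite{To2} also relies.

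The paper is organized as follows. Section \ref{secprel} collects notation and standard facts. In Section \ref{secloc} we prove the duality inequality and deduce Theorem \ref{teoloc}. Section \ref{secgraph} contains the estimate near one Lipschitz graph, and Section \ref{secur} completes the proof of Theorem \ref{teorect}.

\section{Preliminaries}\label{secprel}

We write $X\lesssim Y$ if $X\le cY$, with $c$ depending only on the dimensions and on the constants in the current hypotheses, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Balls are open, and those of $\R^n$ are denoted by $B_n(y,r)$. The Lebesgue measure of $U\subset\R^n$ is $|U|$, and $\Lambda\#\tau$ is the image of the measure $\tau$ under the map $\Lambda$.

For a bump function, \eqref{eqbump} gives $|\nabla\sqrt\vphi|\le c_1^{3/2}/2$ almost everywhere in $B_0$. Thus $\sqrt\vphi$ is Lipschitz on the whole space.

An AD-regular measure satisfies $\mu(B(z,r))\lesssim r^n$ for all $z\in\R^d$ and $r>0$. Since the measures in the definition of $\alpha_p(x,r)$ live on $B(x,3r)$ and have mass at most $\mu(B(x,3r))$, we get
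\begin{equation}\label{eqtriv}
\alpha_2(x,r)^2\lesssim r^{-n}\mu(B(x,3r))\lesssim1,
\end{equation}
and, by H\"older's inequality,
\begin{equation}\label{eqholder}
\alpha_1(x,r)\lesssim\alpha_p(x,r)\lesssim\alpha_2(x,r)\qquad\text{for }1\le p\le2.
\end{equation}

We use Kantorovich duality in the following form \cite[Theorem 5.10]{Vi}. Let $X,Y$ be compact subsets of Euclidean spaces, carrying measures of equal finite mass, and let $C:X\times Y\to\R$ be a Lipschitz cost. Then there are a plan $\pi$ minimizing $\int C\,d\pi$ and functions $f$ on $X$ and $g$ on $Y$, with Lipschitz constants at most that of $C$, such that
$$f(x)-g(y)\le C(x,y)\quad\text{on }X\times Y,\qquad\text{with equality $\pi$-a.e.}$$

Finally, if $h\in L^\infty(\R^n)$ has compact support, then the gradient $u$ of its Newtonian potential belongs to $W^{1,2}_{\rm loc}(\R^n;\R^n)$ and satisfies
\begin{equation}\label{eqnewton}
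\dv u=h,\qquad\|\nabla u\|_2=\|h\|_2.
\end{equation}
See \cite[Theorem 9.9]{GT}. For $n=1$, $u$ is just a primitive of $h$.

\section{The localization theorem}\label{secloc}

\subsection{The key lemma}

Throughout this subsection we fix a bump function $\vphi$ on a ball $B_0\subset\R^d$ of radius at most $K$, and an affine map $\Lambda:\R^n\to\R^d$ with $|y-y'|\le|\Lambda y-\Lambda y'|\le K|y-y'|$. We set
$$D=\Lambda^{-1}(B_0),\qquad w=\vphi\circ\Lambda,$$
and assume that $\int w\,dy\ge K^{-1}$. We also fix a measurable function $\rho$ on $D$ with $K^{-1}\le\rho\le K$. Note that $D$ is open and convex, with diameter at most $2K$. Constants may depend on $K$ and $c_1$.

First we need a Poincar\'e inequality. The classical proof by segments applies.

\begin{lemma}\label{lempoin}
If $g$ is Lipschitz on $D$ and $\int_Dg\,w\rho\,dy=0$, then
$$\int_Dg^2\,w\,dy\lesssim\int_D|\nabla g|^2\,w\,dy.$$
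\end{lemma}

\begin{proof}
For $y,y'\in D$ and $0\le t\le1$, let $y_t=(1-t)y+ty'$. The function $\dist(\cdot,\partial B_0)$ is concave on $B_0$, so $w(y)w(y')\le\min(w(y),w(y'))\lesssim w(y_t)$. Since $g$ has mean zero for the measure $w\rho\,dy$, whose mass is $\approx1$,
\begin{align*}
\int_Dg^2w\,dy&\approx\int_D\int_D|g(y)-g(y')|^2\,w(y)w(y')\,dy\,dy'\\
&\lesssim\int_0^1\!\!\int_D\int_D|\nabla g(y_t)|^2\,w(y_t)\,dy\,dy'\,dt.
\end{align*}
Take $y_t$ as a new variable, in place of $y$ if $t\le1/2$ and in place of $y'$ otherwise. The Jacobian is at least $2^{-n}$, and the lemma follows.
\end{proof}

\begin{lemma}[Key lemma]\label{lemkey}
Let $\sigma$ be a Radon measure on $\R^d$ with $\int\vphi\,d\sigma\ge K^{-1}$. Let $\Pi$ be a finite measure on $\R^d\times\R^n$ whose first marginal agrees with $\sigma$ on $B_0$, and whose second marginal has a density $h\le K$ on $D$. Suppose that
$$h=b\rho+\dv v\quad\text{in }D,$$
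in the sense of distributions, for some $b\in\R$ and $v\in L^2(D;\R^n)$. Then, with $\kappa=\int\vphi\,d\sigma/\int_Dw\rho\,dy$,
$$W_2\bigl(\vphi\sigma,\,\Lambda\#(\kappa w\rho\,dy)\bigr)^2\lesssim\int|x-\Lambda y|^2\,d\Pi(x,y)+\int_D|v|^2\,dy.$$
\end{lemma}

\begin{proof}
Denote the left side by $W^2$ and the first integral on the right by $I$. Observe that $W<\infty$ and $\kappa\gtrsim1$.

\smallskip\noindent{\bf The potentials.}
Apply Kantorovich duality to $\vphi\sigma$ on $\overline{B_0}$ and $\kappa w\rho\,dy$ on $\overline D$, with cost $|x-\Lambda y|^2$. We obtain a plan $\pi$ of cost $W^2$ and functions $f,g$, with Lipschitz constants $\lesssim1$, such that
\begin{equation}\label{eqdual}
f(x)-g(y)\le|x-\Lambda y|^2\quad\text{on }\overline{B_0}\times\overline D,\qquad\text{with equality $\pi$-a.e.}
\end{equation}
Add the same constant to $f$ and $g$ so that $\int_Dg\,w\rho\,dy=0$. Then $g$ vanishes at some point, so $|g|\lesssim1$, and the equality case of \eqref{eqdual} gives $|f|\lesssim1$. Integrating \eqref{eqdual} against $\pi$, we find
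\begin{equation}\label{eqW}
W^2=\int f\vphi\,d\sigma.
\end{equation}
For $\pi$-a.e.\ $(x,y)$, the point $y$ lies in $D$, $g$ is differentiable at $y$, and the function $g+|x-\Lambda(\cdot)|^2$ attains its minimum at $y$. Hence $|\nabla g(y)|\lesssim|x-\Lambda y|$. We square, integrate against $\pi$, and use $\kappa\rho\gtrsim1$ and Lemma \ref{lempoin}, to get
\begin{equation}\label{eqenergy}
\int_D\bigl(g^2+|\nabla g|^2\bigr)\,w\,dy\lesssim W^2.
\end{equation}

\smallskip\noindent{\bf Multiplication by the bump function.}
Extend $f$ and $g$ by zero, and put $F=gw$ and $k=|g|\sqrt w$. The function $F$ is Lipschitz on $\R^n$ and vanishes outside $D$, and $\int_DF\rho\,dy=0$. As $w\le1$ and $|\nabla w|\lesssim\sqrt w$, \eqref{eqenergy} gives
\begin{equation}\label{eqFk}
\|\nabla F\|_2+\|k\|_2\lesssim W.
\end{equation}
We claim that, for all $x\in\R^d$ and $y\in\R^n$,
\begin{equation}\label{eqpoint}
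f(x)\vphi(x)-F(y)\lesssim|x-\Lambda y|^2+k(y)\,|x-\Lambda y|.
\end{equation}
Write $t=|x-\Lambda y|$, so that $|\sqrt{\vphi(x)}-\sqrt{w(y)}|\lesssim t$. If one of the numbers $\vphi(x)$, $w(y)$ is zero, then both are $\lesssim t^2$ and \eqref{eqpoint} is clear. Otherwise $(x,y)\in B_0\times D$, and the left side of \eqref{eqpoint} equals
$$\vphi(x)\bigl(f(x)-g(y)\bigr)+g(y)\bigl(\vphi(x)-w(y)\bigr).$$
The first term is at most $t^2$ by \eqref{eqdual}. For the second, use $|\vphi(x)-w(y)|\lesssim t\sqrt{w(y)}+t^2$ and $|g|\lesssim1$. This proves the claim.

\smallskip\noindent{\bf Conclusion.}
Integrate \eqref{eqpoint} against $\Pi$. By \eqref{eqW}, the Cauchy--Schwarz inequality and the bound $h\le K$,
$$W^2-\int_DFh\,dy\lesssim I+\|k\|_2\,I^{1/2}.$$
Since $F\in W^{1,2}_0(D)$ and $\int_DF\rho\,dy=0$, we have $\int_DFh\,dy=-\int_D\nabla F\cdot v\,dy$. So \eqref{eqFk} yields $W^2\lesssim I+W\bigl(I^{1/2}+\|v\|_{L^2(D)}\bigr)$, which implies the lemma.
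\end{proof}

\subsection{Proof of Theorem \ref{teoloc}}

The hypotheses force both the radius of $B$ and $m=\int\vphi\,d\mu$ to be $\approx1$. Let $\Pi$ be an optimal plan for $W_2(\nu,\mu)$.

Suppose first that $a\le4$, so that $\int\vphi\,d\nu\gtrsim1$. Apply Lemma \ref{lemkey} with $d=n$, $\Lambda$ the identity, $\sigma=\nu$, $h=\rho$ the density of $\mu$ on $B$, and $v=0$. It gives $W_2(\vphi\nu,a^{-1}\vphi\mu)\lesssim W_2(\mu,\nu)$, and it remains to multiply both measures on the left by $a$.

If $a>4$, the triangle inequality in $L^2(\Pi)$ shows that
$$\frac{\sqrt m}2\le\Bigl(\int\vphi\,d\mu\Bigr)^{1/2}-\Bigl(\int\vphi\,d\nu\Bigr)^{1/2}
\le\bigl\|\sqrt{\vphi(y)}-\sqrt{\vphi(x)}\bigr\|_{L^2(\Pi)}\lesssim W_2(\mu,\nu).$$
This suffices, because $W_2(\vphi\mu,a\vphi\nu)\le\sqrt m\,\diam B$.\qed

\section{The coefficients $\alpha_2$ near a Lipschitz graph}\label{secgraph}

For a function $\Phi$ on $\R^n$, possibly vector valued, set
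$$\Omega_\Phi(y,r)^2=\frac1{r^{n+2}}\,\inf_{P\text{ affine}}\int_{B_n(y,r)}|\Phi-P|^2.$$
The following is the $L^2$ case of Dorronsoro's theorem \cite{Do}. We include its well known proof.

\begin{lemma}\label{lemdor}
If $\Phi\in W^{1,2}(B_n(0,3t))$, then
$$\int_{B_n(0,t)}\int_0^t\Omega_\Phi(y,r)^2\,\frac{dr}r\,dy\lesssim\int_{B_n(0,3t)}|\nabla\Phi|^2.$$
\end{lemma}

\begin{proof}
Subtract from $\Phi$ its mean and multiply by a cutoff equal to $1$ on $B_n(0,2t)$. By the usual Poincar\'e inequality, it is then enough to bound the left side by $c\|\nabla\Phi\|_2^2$ for $\Phi\in W^{1,2}(\R^n)$. Define $\Phi_r$ by $\widehat{\Phi_r}(\xi)=e^{-r^2|\xi|^2}\widehat\Phi(\xi)$. For $|z|\le r$ we have $|e^{iz\cdot\xi}-(1+iz\cdot\xi)e^{-r^2|\xi|^2}|\lesssim\min(r|\xi|,1)^2$. So, by Plancherel's theorem,
$$\int|\Phi(y+z)-\Phi_r(y)-z\cdot\nabla\Phi_r(y)|^2\,dy\lesssim\int\min(r|\xi|,1)^4\,|\widehat\Phi(\xi)|^2\,d\xi.$$
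After averaging over $|z|\le r$, the left side dominates $c\,r^2\int\Omega_\Phi(y,r)^2\,dy$. To finish, integrate against $dr/r^3$ and use $\int_0^\infty\min(r|\xi|,1)^4\,r^{-3}\,dr=|\xi|^2$.
\end{proof}

In the next statement, $\delta(z)$ should be thought of as the scale down to which the graph approximates $\mu$ near $z$.

\begin{propo}\label{propograph}
Let $\mu$ be AD-regular with support $E$, and let $\Gamma$ be the graph of a $1$-Lipschitz map $A:\R^n\to\R^{d-n}$. Let $E_0\subset E\cap B(0,M)$ be closed, and let $\delta:\R^d\to(0,\infty)$ be a $1$-Lipschitz function such that
$$8\dist(z,\Gamma)\le\delta(z)\le2\qquad\text{for all }z\in E_0.$$
Denote by $G$ the set of pairs $(x,r)$ with $x\in E_0$, $\delta(x)/8\le r\le\min(1,\diam E)$ and $E\cap B(x,3r)\subset E_0$. Then
$$\iint_G\alpha_2(x,r)^2\,d\mu(x)\,\frac{dr}r\lesssim1,$$
with a constant depending only on $n,d,c_0,c_1,M$.
\end{propo}

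\begin{proof}
Write $\gamma(y)=(y,A(y))$ and $s(y)=\delta(\gamma(y))$. Both are $2$-Lipschitz on $\R^n$. For $z\in\R^d$, let $z'\in\R^n$ be formed by its first $n$ coordinates.

\smallskip\noindent{\bf One plan for all scales.}
We spread the mass at each $z\in E_0$ uniformly over the ball $U_z=B_n(z',\delta(z)/8)$. That is, we consider the measure on $E_0\times\R^n$ given by
$$d\Pi(z,y)=\frac{\chi_{U_z}(y)}{|U_z|}\,dy\,d\mu(z).$$
Its first marginal is the restriction of $\mu$ to $E_0$. Its second marginal has density $h(y)=\int_{E_0}\chi_{U_z}(y)\,|U_z|^{-1}\,d\mu(z)$, which vanishes outside $B_n(0,M+1)$.

As $A$ is $1$-Lipschitz, $|z-\gamma(z')|\le2\dist(z,\Gamma)\le\delta(z)/4$ for $z\in E_0$. So for $y\in U_z$ we have $|z-\gamma(y)|<\delta(z)/2$, and since $\delta$ is $1$-Lipschitz,
\begin{equation}\label{eqs}
|z-\gamma(y)|<\tfrac12\delta(z)\le s(y)\le\tfrac32\delta(z).
\end{equation}
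Consequently
$$h(y)\lesssim s(y)^{-n}\,\mu\bigl(B(\gamma(y),s(y))\bigr)\lesssim1.$$
Let $u$ be the field associated with $h$ in \eqref{eqnewton}, and let $\Phi=(u,A)$. Then $\|\nabla u\|_2\lesssim1$ and $|\nabla A|\lesssim1$.

\smallskip\noindent{\bf The estimate on one ball.}
We claim that, if $(x,r)\in G$ and $y_0\in U_x$, then
\begin{equation}\label{eqball}
\alpha_2(x,r)^2\lesssim\Theta(y_0,r):=\Omega_\Phi(y_0,6r)^2+\frac1{r^{n+2}}\int_{B_n(y_0,6r)}s^2.
\end{equation}
Put $B=B(x,r)$ and $\Delta=B_n(y_0,6r)$. Let $P_0$ and $P$ be the best affine approximations in $L^2(\Delta)$ to $u$ and $A$ respectively, so that $(P_0,P)$ attains the infimum in $\Omega_\Phi(y_0,6r)$. Since $P-A(y_0)$ is the orthogonal projection of $A-A(y_0)$ on the space of affine maps, its norm in $L^2(\Delta)$ is $\lesssim r^{1+n/2}$, and hence $|\nabla P|\lesssim1$. Set $\Lambda y=(y,P(y))$ and $L=\Lambda(\R^n)$, and let $\Pi_\Delta$ be the restriction of $\Pi$ to $\R^d\times\Delta$.

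Note that $|x'-y_0|<r$, so $\Lambda^{-1}(3B)\subset B_n(x',3r)\subset\Delta$. Also, each $z\in E\cap3B$ lies in $E_0$ and has $\delta(z)\le\delta(x)+3r\le11r$, so $U_z\subset\Delta$. Therefore the first marginal of $\Pi_\Delta$ agrees with $\mu$ on $3B$, and on $\Lambda^{-1}(3B)$ the second one has the bounded density
$$h=\dv P_0+\dv(u-P_0),$$
where $\dv P_0$ is a constant. Moreover, by \eqref{eqs} and the boundedness of $h$,
$$I:=\int|z-\Lambda y|^2\,d\Pi_\Delta(z,y)\lesssim\int_\Delta\bigl(s^2+|A-P|^2\bigr)\,dy.$$
Thus \eqref{eqball} will follow from
\begin{equation}\label{eqball2}
r^{n+2}\,\alpha_2(x,r)^2\lesssim I+\int_\Delta|u-P_0|^2\,dy.
\end{equation}

If $L$ does not meet $B$, then $I\ge(r/2)^2\mu(\frac12B)\gtrsim r^{n+2}$, and \eqref{eqball2} holds by \eqref{eqtriv}. If $L$ meets $B$, then $\int\vphi_B\circ\Lambda\,dy\gtrsim r^n$, and in any case $\int\vphi_B\,d\mu\gtrsim r^n$. Since $\Lambda\#dy$ is a multiple of $\HH^n_L$, the estimate \eqref{eqball2} is then Lemma \ref{lemkey} for $B_0=3B$, $\sigma=\mu$, $\rho=1$, $v=u-P_0$ and the measure $\Pi_\Delta$, after rescaling to $r=1$. Indeed, dividing lengths by $r$ and masses by $r^n$ preserves $\|h\|_\infty$ and $\nabla\Lambda$, and multiplies each of the three terms in the conclusion of that lemma by $r^{-n-2}$. This proves the claim.

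\smallskip\noindent{\bf Integration.}
In \eqref{eqball} we have $s(y_0)\le12r$, by \eqref{eqs}. Average \eqref{eqball} over $y_0\in U_x$ and integrate over $G$. The definition of $h$ gives
$$\iint_G\alpha_2(x,r)^2\,d\mu(x)\,\frac{dr}r\lesssim\iint_{s(y)/12\le r\le1}\Theta(y,r)\,h(y)\,dy\,\frac{dr}r.$$
Recall that $h\lesssim\chi_{B_n(0,M+1)}$. By Lemma \ref{lemdor} with $t=M+6$, the first term of $\Theta$ contributes $\lesssim1$. For the second, observe that if $\xi\in B_n(y,6r)$ and $s(y)\le12r$, then $s(\xi)\le24r$. So, by Fubini's theorem, its contribution is at most a constant times
$$\int_{B_n(0,M+7)}s(\xi)^2\int_{s(\xi)/24}^\infty\frac{dr}{r^3}\,d\xi\lesssim1.\qedhere$$
\end{proof}

\section{The coefficients $\alpha_2$ for uniformly rectifiable measures}\label{secur}

In this section $\mu$ is an $n$-dimensional AD-regular measure with support $E$.

\subsection{Dyadic cubes and the corona decomposition}

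We use David's dyadic cubes on $E$; see \cite[Part I, Chapter 3]{DS2}. They form a sequence of nested partitions of $E$, called generations, and we regard each cube as labelled by its generation. To a cube $Q$ is attached a length $\ell(Q)$, which depends only on its generation and is halved from one generation to the next. We normalize it so that
$$\ell(Q)\le\diam Q\lesssim\ell(Q),\qquad\mu(Q)\approx\ell(Q)^n.$$
If $E$ is bounded, there is a first generation, whose length is $\approx\diam E$. We denote by $\DD(R)$ the family formed by $R$ and its descendants, and put
$$Q^*=\{z\in E:\dist(z,Q)\le\ell(Q)\}.$$
A \emph{tree} with root $R$ is a family $\TT\subset\DD(R)$ which contains $R$ and the parent of each of its members other than $R$. We also recall the coefficients
$$\beta_1(x,r)=\frac1{r^{n+1}}\,\inf_L\int_{B(x,r)}\dist(z,L)\,d\mu(z),$$
where the infimum is over all affine $n$-planes.

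\begin{theorem}[David and Semmes]\label{teods}
\textup{(a)} If \eqref{eqcar} holds with $\beta_1$ in place of $\alpha_p$, then $\mu$ is uniformly rectifiable.

\textup{(b)} If $\mu$ is uniformly rectifiable, then for every cube $R_0$ the family $\DD(R_0)$ can be partitioned into a family $\BZ$ and trees $\TT_i$, with roots $R_i$, so that
\begin{equation}\label{eqpack}
\sum_{Q\in\BZ}\mu(Q)+\sum_i\mu(R_i)\lesssim\mu(R_0),
\end{equation}
and so that each $\TT_i$ has a rotated $n$-dimensional $1$-Lipschitz graph $\Gamma_i$ with
\begin{equation}\label{eqcorona}
\dist(z,\Gamma_i)\le\ell(Q)/16\qquad\text{whenever $Q\in\TT_i$ and $z\in Q^*$.}
\end{equation}
\end{theorem}

Both statements are part of the main theorem of \cite{DS1}; see also \cite[Part I, Chapters 1 and 3]{DS2}. For (b), take a corona decomposition with small enough parameters and intersect it with $\DD(R_0)$. This creates at most one new root, namely $R_0$. When $n=d$ both statements are trivial.

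\subsection{Proof of Theorem \ref{teorect}}

Any plan from $\vphi_B\mu$ to a measure on a plane $L$ moves each point $z$ by at least $\dist(z,L)$. Together with \eqref{eqholder}, this gives $\beta_1\le\alpha_1\lesssim\alpha_p$. So \eqref{eqcar} implies uniform rectifiability, by Theorem \ref{teods}(a).

Conversely, let $\mu$ be uniformly rectifiable. By \eqref{eqholder} we only have to consider $p=2$. The sets $\widehat Q=Q\times(\ell(Q)/8,\,\ell(Q)/4]$ are pairwise disjoint, and we put
$$S(Q)=\iint_{\widehat Q}\alpha_2(x,r)^2\,d\mu(x)\,\frac{dr}r.$$
By \eqref{eqtriv}, $S(Q)\lesssim\mu(Q)$ for every cube.

\begin{lemma}\label{lemtree}
If $\TT$ is a tree with root $R$ which satisfies \eqref{eqcorona} for a rotated $1$-Lipschitz graph $\Gamma$, then $\sum_{Q\in\TT}S(Q)\lesssim\mu(R)$.
\end{lemma}

\begin{proof}
By discarding the small cubes and passing to the limit, we may assume that $\TT$ is finite. After a similarity, $\ell(R)=1$, $0\in R$, and $\Gamma$ is a graph over $\R^n$. We apply Proposition \ref{propograph} with $E_0=R^*$ and
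$$\delta(z)=\min_{Q\in\TT}\bigl(\ell(Q)+\dist(z,Q)\bigr).$$
This function is positive and $1$-Lipschitz, and it is at most $2$ on $R^*$.

Given $z\in R^*$, let $Q$ attain the minimum. Go up through the ancestors of $Q$, starting with $Q$ itself, and let $Q_1\in\TT$ be the first one with $z\in Q_1^*$. If $Q_1=Q$, then $\ell(Q_1)\le\delta(z)$. If not, the preceding cube $Q_2$ satisfies
$$\ell(Q_1)/2=\ell(Q_2)<\dist(z,Q_2)\le\dist(z,Q)\le\delta(z).$$
In both cases \eqref{eqcorona} gives $\dist(z,\Gamma)\le\ell(Q_1)/16\le\delta(z)/8$, as the proposition requires.

If $Q\in\TT$ and $(x,r)\in\widehat Q$, then $\delta(x)\le\ell(Q)<8r$ and $r\le\min(1/4,\diam E)$. In particular $E\cap B(x,3r)\subset R^*$, and so $\widehat Q\subset G$. Hence $\sum_{Q\in\TT}S(Q)\lesssim1\approx\mu(R)$.
\end{proof}

From Lemma \ref{lemtree}, the bound $S(Q)\lesssim\mu(Q)$ for $Q\in\BZ$, and \eqref{eqpack}, we obtain
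\begin{equation}\label{eqfinal}
\sum_{Q\in\DD(R_0)}S(Q)\lesssim\mu(R_0)\qquad\text{for every cube }R_0.
\end{equation}
Now let $B$ be a ball of radius $t$ centered on $E$. Choose the generation whose length satisfies $4t\le\ell<8t$. If there is none, then $E$ is bounded and we choose the first generation, for which $\diam E\approx\ell<4t$. In either case $B$ meets boundedly many cubes $R_0$ of the chosen generation, and each has $\mu(R_0)\lesssim t^n$. Thus \eqref{eqfinal} bounds the part of the integral in \eqref{eqcar} with $r\le\ell/4$ by $c\,t^n$. In the first case this is the whole integral. In the second, by \eqref{eqtriv}, the remaining part is at most
$$c\,\mu(B)\int_{\ell/4}^\infty\frac{\mu(E)}{r^n}\,\frac{dr}r\lesssim\mu(B)\lesssim t^n.$$
This proves \eqref{eqcar} and completes the proof of Theorem \ref{teorect}.\qed

\end{document}
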